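\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fe}{\mathfrak e}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fv}{\mathfrak v}
\newcommand{\fz}{\mathfrak z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathcal D}
\DeclareMathOperator{\Ad}{Ad}
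\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Aff}{Aff}

\begin{document}
\title{The Double and Dual of a Poisson--Lie Group:\\ Global Factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a connected, simply connected Poisson--Lie group, not necessarily quasitriangular. We determine from its Lie bialgebra exactly when the double $\D(G)$ is the bicrossed product of $G^*$ and $G$. Over $\C$ this happens if and only if the bialgebra is involutive. Over $\R$ the criterion consists of a trace condition on the radical of the double and a spanning condition on compact subalgebras of its semisimple quotient. For quasitriangular $G$ we sharpen the theorem of Hodges and Yakimov. We decide when their extension splits, identify $G^*$ with the universal cover of an explicit domain, and read off from the $r$-matrix when its image in $\D(G)$ is a global graph.
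\end{abstract}

\section{Introduction}

The dressing action and the symplectic leaves of a Poisson--Lie group are governed by the relative position of the group and its dual inside the double \cite{STS}.

Let $(\fg,\delta)$ be a finite dimensional Lie bialgebra over $k=\R$ or $\C$, with double $\D(\fg)=\fg\oplus\fg^*$. Write $G$, $G^*$, $\D(G)$ for the corresponding simply connected groups, and $j\colon G\to\D(G)$, $j^*\colon G^*\to\D(G)$ for the natural homomorphisms. One calls $G$ \emph{complete} if
\[
G^*\times G\to\D(G),\qquad (h,g)\mapsto j^*(h)j(g)
\]
is a diffeomorphism. By a theorem of Lu \cite{Lu}, this is equivalent to the completeness of the dressing vector fields. In that case $\D(G)$ is a bicrossed product $G^*\bowtie G$, the quotient $\D(G)/j^*(G^*)$ is $G$ itself, and the dressing action is global. Compact groups are complete \cite{LW,M1}, whereas $SL_2(\C)$ with its standard holomorphic structure is not.

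Suppose that $\fg$ is quasitriangular with $r$-matrix $r=\sum a_i\otimes b_i$, and let $\ff$ be the ideal spanned by the components of $r+r_{21}$. Hodges and Yakimov \cite[Theorem 6.2]{HY} proved that
\begin{equation}\label{HY}
\D(G)\cong(G\ltimes F)\ltimes_{\mathcal A}\ff^\perp ,
\end{equation}
where $F\subset G$ integrates $\ff$ and $\mathcal A$ is a 2-cocycle. They described $G^*$ and its image by means of 1-cochains. Their theorem does not say when the class of $\mathcal A$ vanishes, or when $G$ and $G^*$ factor the double. They also remark, in the triangular case, that $\fg^*\subset\D(\fg)$ is just the graph of the $r$-matrix, but that this description does not pass directly to groups.

Our purpose is \emph{to settle these points, and to characterize completeness for every Poisson--Lie group, with no assumption of quasitriangularity.}

The results are as follows. In Section 2 we introduce the linear form $\chi$ on $\D(\fg)$ given by
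\[
\chi(x+\xi)=\tr(\ad_x|_{\fg})-\tr(\ad_\xi|_{\fg^*}).
\]
Sections 3 and 4 treat the radical $\fr$ of $\D(\fg)$ and the quotient $\fs=\D(\fg)/\fr$. They are combined in Section 5 (Theorem \ref{PL}). A complex $G$ is complete if and only if $[\,,]\circ\delta=0$. A real $G$ is complete if and only if $\chi$ vanishes on $[\D(\fg),\fr]$ and the compact parts of the images of $\fg$ and $\fg^*$ in $\fs$, as defined in Section 4, span a maximal compact subalgebra.

Section 6 contains the sharpened form of the Hodges--Yakimov theorem (Theorem \ref{QT}). The class of $\mathcal A$ vanishes if and only if $\ff$ is a direct summand of $\fg$. The group $G^*$ is always the universal cover of a domain defined by an explicit determinant. Over $\C$ the graph description lifts to groups if and only if $u=\sum[a_i,b_i]$ is central, and we give the real criterion as well. Special cases are compared with the literature in Section 7.

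The closest earlier criteria that we know concern affine actions. Completeness of a left-symmetric algebra is a trace condition \cite{He,GH}, and Diatta and Medina \cite{DM} applied this to triangular $r$-matrices. For affine actions on nilpotent groups, Der\'e and Origlia \cite{DO} recently gave a determinant criterion. Factorizations of reductive groups were studied by Onishchik \cite{O}. Our Theorem \ref{general} applies to any decomposition of any real or complex Lie algebra into two complementary subalgebras. We do not propose a model for $\D(G)$ when $G$ is neither complete nor quasitriangular.

All Lie algebras are finite dimensional, and simply connected groups are understood to be connected. We often use that a connected normal Lie subgroup of a simply connected group is closed and simply connected \cite[3.18]{V}.

\section{A determinant and a trace form}

Let $\fd=\fg\oplus\fh$ be a Lie algebra over $k$ which is the vector space direct sum of two subalgebras. Let $D$, $G$, $H$ be the simply connected groups. We suppress the homomorphisms $G\to D$ and $H\to D$ from the notation, and call the triple $(\fd,\fg,\fh)$ \emph{complete} if the multiplication $m\colon H\times G\to D$ is a diffeomorphism.

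Let $P\colon\fd\to\fg$ be the projection along $\fh$. For $d\in D$ and $z\in\fd$ put
\[
\Delta(d)=\det(P\Ad_d|_{\fg}),\qquad \chi(z)=\tr(P\ad_z|_{\fg}).
\]
The function $\Delta$ is analytic, $\Delta(1)=1$, and its differential at $1$ is $\chi$. It plays the role of the characteristic polynomial of a left-symmetric algebra \cite{He}. Since $\Ad_h$ preserves $\fh$ and $\Ad_g$ preserves $\fg$,
\begin{equation}\label{mult}
\Delta(hdg)=\Delta(h)\Delta(d)\Delta(g),\qquad h\in H,\ d\in D,\ g\in G.
\end{equation}
In particular $\Delta$ defines characters of $G$ and of $H$, so $\chi$ vanishes on $[\fg,\fg]$ and $[\fh,\fh]$.

\begin{lemma}\label{open}
The set $HG$ is the connected component of $1$ in $\{\Delta\neq0\}$, and $m\colon H\times G\to HG$ is its universal covering. The triple is complete if and only if $D=HG$, and if and only if $\Delta$ has no zeros.
\end{lemma}

\begin{proof}
Let $H\times G$ act on $D$ by $d\mapsto hdg^{-1}$. The orbit of $d$ is open exactly when $\fh+\Ad_d\fg=\fd$, that is, when $\Delta(d)\ne0$. Orbits are connected, so the open ones are the components of $\{\Delta\neq0\}$. The stabilizer of $1$ is discrete, so $m$ is a covering of $HG$. If $HG=D$, this covering is trivial because $D$ is simply connected.
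\end{proof}

\begin{lemma}\label{ideal}
Let $I\subset D$ be a connected normal Lie subgroup, and let $\psi\colon D\to k^\times$ be a character whose differential agrees with $\chi$ on $\mathrm{Lie}(I)$. Then $\Delta(di)=\Delta(d)\psi(i)$ for all $d\in D$, $i\in I$.
\end{lemma}

\begin{proof}
The function $\Delta'=\psi^{-1}\Delta$ also satisfies \eqref{mult}. For $z\in\mathrm{Lie}(I)$,
\[
\Delta'(hg\exp tz)=\Delta'(h)\,\Delta'(\exp t\Ad_gz)\,\Delta'(g)
\]
has derivative zero at $t=0$, since $\Ad_gz\in\mathrm{Lie}(I)$. Thus the left invariant vector field of $z$ kills $\Delta'$ on the open set $HG$. By analyticity it does so on $D$.
\end{proof}

Now let $\fg$ be a Lie bialgebra, $\fh=\fg^*$ and $\fd=\D(\fg)$. The mixed bracket is
\[
[x,\xi]=\ad_x^*\xi+(\xi\otimes\id)\delta(x),\qquad x\in\fg,\ \xi\in\fg^*.
\]
The $\fg^*$-module $\fd/\fg^*$ is dual to $\fg^*$, so $\chi$ is the form from the introduction. Put $\mu=[\,,]\circ\delta\colon\fg\to\fg$. The bialgebra is called \emph{involutive} if $\mu=0$.

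\begin{lemma}\label{invol}
We have $\chi([x,\xi])=-\xi(\mu(x))$. Hence $\chi$ vanishes on $[\fd,\fd]$ if and only if $\fg$ is involutive.
\end{lemma}

\begin{proof}
Since $\ad_x$ preserves $\fg$,
\[
P[\ad_x,\ad_\xi]P=[P\ad_xP,\,P\ad_\xi P]+P\ad_x(\id-P)\ad_\xi P .
\]
The first term is traceless. If $\delta(x)=\sum x'\otimes x''$, the second sends $y\in\fg$ to $-P[x,\ad_y^*\xi]=\sum\xi([y,x'])x''$. Its trace is $\sum\xi([x'',x'])=-\xi(\mu(x))$.
\end{proof}

\section{The radical}

We return to an arbitrary triple $(\fd,\fg,\fh)$. The proof of the real case of the next result adapts an argument of Auslander \cite{A} on transitive groups of affine motions.

\begin{proposition}\label{nil}
If the triple is complete, then $\chi$ vanishes on every nilpotent ideal $\fn$ of $\fd$. If moreover $k=\C$, then $\chi(z)=0$ whenever $\ad_z$ is nilpotent.
\end{proposition}

\begin{proof}
If $\ad_z$ is nilpotent, then $t\mapsto\Delta(\exp tz)$ is a polynomial without roots in $k$. Over $\C$ it is constant, so $\chi(z)=0$. Elements of $\fn$ are ad-nilpotent in $\fd$, so this settles the complex case.

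Let $k=\R$, and let $N\subset D$ be the connected subgroup with Lie algebra $\fn$. In exponential coordinates $N$ is a unipotent real algebraic group, and $\varphi=\Delta|_N$ is a polynomial. The real linear algebraic group $\Aff(N)=N\rtimes\Aut(\fn)$ acts algebraically on $N$. The elements which multiply $\varphi$ by a constant form an algebraic subgroup $J$.

The group $J$ is transitive on $N$. Indeed, write a given $n\in N$ as $n=hg$. The transformation
\[
n'\mapsto hn'g=n\,(g^{-1}n'g)
\]
belongs to $\Aff(N)$, sends $1$ to $n$, and lies in $J$ by \eqref{mult}.

By Mostow's theorem \cite{Mo}, $J=U\rtimes L$, where $U$ is the unipotent radical and $L$ is a reductive real algebraic subgroup. Every reductive algebraic subgroup $L$ of $\Aff(N)$ fixes a point of $N$. To see this, let $Z$ be the center of $N$. By induction on the nilpotency class, $L$ fixes a point $n_1Z$ of $N/Z$. It acts algebraically on the affine space $n_1Z$ by affine maps, and complete reducibility gives a fixed point $n_0$ there.

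Therefore $N=Jn_0=Un_0$. A unipotent group has no nontrivial algebraic characters, so $\varphi$ is $U$-invariant and hence constant. Its differential at $1$ is $\chi|_\fn$.
\end{proof}

Let $\fs$ be a semisimple Lie algebra with connected adjoint group $S$. We call a pair of subalgebras $\fa,\fb\subset\fs$ \emph{transitive} if
\begin{equation}\label{trans}
\Ad_s\fa+\fb=\fs\quad\text{for all }s\in S.
\end{equation}
Let $\fr$ be the radical of $\fd$, and let $\bar\fg$, $\bar\fh$ be the images of $\fg$, $\fh$ in $\fs=\fd/\fr$. They span $\fs$, but may intersect.

\begin{proposition}\label{reduce}
The triple $(\fd,\fg,\fh)$ is complete if and only if $\chi([\fd,\fr])=0$ and the pair $\bar\fg,\bar\fh$ is transitive.
\end{proposition}

\begin{proof}
Suppose the triple is complete. The ideal $[\fd,\fr]$ is nilpotent, so Proposition \ref{nil} gives the first condition. The second follows by projecting $\Ad_d\fg+\fh=\fd$ to $\fs$.

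Conversely, assume both conditions. Since $[\fd,\fr]=[\fd,\fd]\cap\fr$, the form $\chi|_\fr$ extends to a form on $\fd$ which vanishes on $[\fd,\fd]$. Integrate it to a character $\psi$ of $D$. Let $R$ be the radical of $D$. By transitivity all orbits of $H\times G$ on $D/R$ are open, so there is only one. Thus each $d\in D$ can be written $d=hgi$ with $i\in R$. Lemma \ref{ideal} gives $\Delta(d)=\Delta(h)\Delta(g)\psi(i)\neq0$, and Lemma \ref{open} applies.
\end{proof}

\section{The semisimple quotient}

In this section we replace \eqref{trans}, which involves every element of $S$, by a single spanning condition.

Let $\fs$ be a real semisimple Lie algebra. Fix a Cartan decomposition $\fs=\fk\oplus\fp$, with maximal compact subgroup $K\subset S$. The Killing form $\kappa$ is positive definite on $\fp=\fk^\perp$.

We use the Cartan--Iwasawa--Malcev theorem \cite[Chapter XV]{Ho}. In a Lie group with finitely many components, every compact subgroup lies in a maximal one, the maximal ones are conjugate, and their inclusions are homotopy equivalences.

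Given a subalgebra $\fa\subset\fs$, take a maximal compact subgroup of the identity component of its normalizer $N_S(\fa)$, and conjugate it into $K$ by an element of $S$. We call the resulting Lie algebra $\fk(\fa)\subset\fk$ a \emph{compact part} of $\fa$. Passing to the normalizer allows $\fa$ to be nonalgebraic.

In the proof below, necessity is a homotopy argument of the kind used by Onishchik \cite{O}. Sufficiency uses minimization of a length function, in the spirit of Kempf and Ness \cite{KN}, although $\fa$ and $\fb$ need not be reductive.

\begin{theorem}\label{ss}
Let $\fa,\fb$ be subalgebras with $\fa+\fb=\fs$, and choose any compact parts for them. The pair $\fa,\fb$ is transitive if and only if
\begin{equation}\label{span}
\fk(\fa)+\fk(\fb)=\fk .
\end{equation}
In particular, \eqref{span} does not depend on the choices.
\end{theorem}

\begin{proof}
Conjugating $\fa$ and $\fb$ separately does not affect transitivity. So we may assume that the identity components $A$, $B$ of their normalizers have maximal compact subgroups $K_A,K_B\subset K$ with Lie algebras $\fk(\fa)$, $\fk(\fb)$. After this conjugation the hypothesis says only that
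\[
\mathcal O=\{s\in S\mid \Ad_s\fa+\fb=\fs\}
\]
is nonempty. Its complement is defined by analytic equations, so $\mathcal O$ is open and dense. Also $B\mathcal OA=\mathcal O$.

\emph{Necessity.} If $\mathcal O=S$, all orbits of $B\times A$ on $S$ are open. Hence $S=(B\times A)/I$, where $I=A\cap B$ is embedded diagonally. The group $I$ is open in the real algebraic group of automorphisms of $\fs$ preserving $\fa$ and $\fb$, so it has finitely many components.

Choose maximal compact subgroups $K_I\subset I$ and $K'\subset B\times A$ with $K_I\subset K'$. The exact homotopy sequences show that $K'/K_I\to S$ is a homotopy equivalence. The closed manifolds $K'/K_I$ and $K$ thus have the same homology mod $2$, and so the same dimension. Since $K_A\cap K_B$ is a compact subgroup of $I$,
\begin{align*}
\dim K&=\dim K_A+\dim K_B-\dim K_I\\
&\le\dim K_A+\dim K_B-\dim(K_A\cap K_B)=\dim\bigl(\fk(\fa)+\fk(\fb)\bigr).
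\end{align*}
This proves \eqref{span}.

\emph{Sufficiency.} Assume \eqref{span}. Then $K_BK_A$ is open and closed in the connected group $K$, so $K=K_BK_A$.

We first show that $1\in\mathcal O$. Let $\fq$ be the $\kappa$-orthogonal of $\mathrm{Lie}(A)+\mathrm{Lie}(B)$. By \eqref{span}, $\fq\subset\fp$. So $\kappa$ is nondegenerate on $\fq$, and
\[
\fs=\bigl(\mathrm{Lie}(A)+\mathrm{Lie}(B)\bigr)\oplus\fq .
\]
It follows that $B\exp(\fq)A$ contains a neighborhood of $1$, and therefore meets $\mathcal O$. By invariance, $\exp q\in\mathcal O$ for some $q\in\fq$. Now $\Ad_{\exp q}$ fixes $q$, so $q$ is orthogonal to $\Ad_{\exp q}\fa+\fb=\fs$. Hence $q=0$. Thus $1\in\mathcal O$, that is, $\fa+\fb=\fs$ also holds after our conjugation.

Suppose that the closed set $X=S\setminus\mathcal O$ is nonempty. Give $S/K$ the symmetric Riemannian metric defined by $\kappa|_\fp$, let $o$ be its base point, and set $\ell(s)=\mathrm{dist}(o,so)$. The function $\ell$ is proper and $K$-biinvariant, so it attains a minimum on $X$ at some $s$. By the Cartan decomposition,
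\[
s=k_Bk_A\exp y'=k_B\exp(\Ad_{k_A}y')\,k_A
\]
with $k_B\in K_B$, $k_A\in K_A$, $y'\in\fp$. Since $BXA=X$, the minimum is also attained at a point $\exp y$ with $y\in\fp$. Here $y\neq0$, because $1\in\mathcal O$. The first variation formula gives, for every $z\in\fs$,
\[
\frac{d}{dt}\Big|_{t=0}\ell(\exp tz\,\exp y)
=\frac{d}{dt}\Big|_{t=0}\ell(\exp y\,\exp tz)
=\frac{\kappa(z,y)}{\sqrt{\kappa(y,y)}} .
\]
The first curve stays in $X$ when $z\in\fb$, and the second when $z\in\fa$. So $y$ is orthogonal to $\fa+\fb=\fs$, a contradiction.
\end{proof}

The proof of sufficiency did not use the maximality of $K_A$ and $K_B$. It is enough to exhibit compact subgroups of $K$ which normalize $\fa$ and $\fb$ respectively and whose Lie algebras span $\fk$.

\section{Factorization of the double}

We can now assemble the general criterion.

\begin{theorem}\label{general}
Let $\fd=\fg\oplus\fh$ be a decomposition into two subalgebras.
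\begin{enumerate}
\item If $\chi([\fd,\fd])=0$, the triple is complete. The converse holds if $k=\C$, and also if $k=\R$ and $\fd$ is solvable.
\item If $k=\R$, the triple is complete if and only if
\begin{equation}\label{real}
\chi([\fd,\fr])=0\qquad\text{and}\qquad \fk(\bar\fg)+\fk(\bar\fh)=\fk\ \text{ in }\ \fd/\fr .
\end{equation}
\item If $k=\C$ and the triple is not complete, then $HG$ is the complement of a nonempty hypersurface, and every nonempty fiber of $m$ is infinite.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) If $\chi([\fd,\fd])=0$, then $\chi$ integrates to a character $\psi$. Lemma \ref{ideal} with $I=D$ gives $\Delta=\psi$, which has no zeros.

Conversely, let the triple be complete. We have $[\fd,\fd]=\fl+[\fd,\fr]$ for a Levi subalgebra $\fl$, and $\chi([\fd,\fr])=0$ by Proposition \ref{reduce}. If $\fd$ is solvable we are done. If $k=\C$, then $\fl$ is spanned by its nilpotent elements. These act nilpotently on $\fd$, so $\chi(\fl)=0$ by Proposition \ref{nil}.

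(2) Combine Proposition \ref{reduce} and Theorem \ref{ss}.

(3) The complement of the complex hypersurface $\{\Delta=0\}$ is connected, so it equals $HG$. Take a holomorphic disc, centered at a zero of $\Delta$, on which $\Delta$ is not identically zero. Along a small circle about the center, $\Delta$ has positive winding number. Hence $\pi_1(HG)$ is infinite, and Lemma \ref{open} applies.
\end{proof}

For a complete triple, define $g\triangleright h\in H$ and $g\triangleleft h\in G$ by $gh=(g\triangleright h)(g\triangleleft h)$. Then $D$ is the bicrossed product $H\bowtie G$, which is the manifold $H\times G$ with the law
\[
(h_1,g_1)(h_2,g_2)=\bigl(h_1(g_1\triangleright h_2),\,(g_1\triangleleft h_2)g_2\bigr).
\]
For the double of a Lie bialgebra, $\triangleright$ and $\triangleleft$ are the dressing actions \cite{LW,M1}. Theorem \ref{general} and Lemma \ref{invol} give:

\begin{theorem}\label{PL}
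Let $G$ be any simply connected Poisson--Lie group over $k$. Multiplication identifies $\D(G)$ with a bicrossed product $G^*\bowtie G$ if and only if
\begin{itemize}
\item $\fg$ is involutive, when $k=\C$;
\item the triple $(\D(\fg),\fg,\fg^*)$ satisfies \eqref{real}, when $k=\R$.
\end{itemize}
In that case $j$ and $j^*$ are closed embeddings, and $G\to\D(G)/j^*(G^*)$ is a diffeomorphism. Over $\R$, involutivity is always sufficient, and it is necessary if $\D(\fg)$ is solvable.
\end{theorem}

\section{Quasitriangular Poisson--Lie groups}

Let $\fg$ be quasitriangular. Thus $r=\sum a_i\otimes b_i$ solves the classical Yang--Baxter equation, and $\delta(x)=(\ad_x\otimes\id+\id\otimes\ad_x)r$. Put $\fd=\D(\fg)$ and
\[
r_+\xi=\sum\xi(a_i)b_i,\quad r_-\xi=-\sum\xi(b_i)a_i,\quad \partial=r_--r_+,\quad u=\sum[a_i,b_i].
\]
The map $\partial\colon\fg^*\to\fg$ is symmetric and $\fg$-equivariant, with image $\ff$ and kernel $\ff^\perp$.

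We need three facts from \cite[Proposition 3.1, Lemmas 3.3 and 4.1]{HY}. The maps $p_\pm(x+\xi)=x+r_\pm\xi$ are homomorphisms $\fd\to\fg$. Their kernels commute with each other. The map $\iota=\id-r_+\colon\fg^*\to\fd$ is $\fg$-equivariant. Since $\iota\xi-\partial\xi\in\Ker p_-$, these facts give
\begin{equation}\label{br}
[x,\iota\eta]=\iota(\ad_x^*\eta),\qquad[\iota\xi,\iota\eta]=\iota(\ad^*_{\partial\xi}\eta).
\end{equation}
So $\fd=\fe\rtimes\fg$, where $\fe=\iota(\fg^*)=\Ker p_+$. This is Majid's semidirect form of the double \cite{M2}. It integrates to
\[
\D(G)=E\rtimes G,
\]
with $E$ the simply connected group of $\fe$. In these terms the extension \eqref{HY} is the one integrating
\begin{equation}\label{seq}
0\to\ff^\perp\xrightarrow{\ \iota\ }\fd\xrightarrow{\ p\ }\fg\ltimes\ff\to0,\qquad p(x+\iota\xi)=(x,\partial\xi).
\end{equation}

\begin{lemma}\label{split}
The sequence \eqref{seq} splits if and only if $\fg=\ff\oplus\fc$ for some ideal $\fc$.
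\end{lemma}

\begin{proof}
If $\fc$ exists, then $\fg+\iota(\fc^\perp)$ is a subalgebra by \eqref{br}, and $p$ maps it isomorphically onto $\fg\ltimes\ff$.

Conversely, a splitting has the form $(x,y)\mapsto x+\iota\lambda(x)+\iota\sigma(y)$, where $\partial\lambda=0$ and $\partial\sigma=\id_\ff$. Apply it to the relation $[(x,0),(0,y)]=(0,[x,y])$. By \eqref{br} the term with $\lambda$ drops out, leaving $\sigma([x,y])=\ad_x^*\sigma(y)$. Hence $\sigma(\ff)$ is a submodule of $\fg^*$ complementary to $\ff^\perp$. Its annihilator is the required ideal.
\end{proof}

\begin{lemma}\label{formula}
For $x\in\fg$ and $\xi\in\fg^*$ we have $\mu(x)=[x,u]$, $\chi(\iota\xi)=\xi(u)$, and
\begin{equation}\label{det}
\Delta(\exp\iota\xi)=\det\nolimits_{\fg}\Bigl(y\mapsto y+r_+\sum_{n\ge0}\frac{(\ad^*_{\partial\xi})^n}{(n+1)!}\,\ad_y^*\xi\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
The first formula is the Jacobi identity. By \eqref{br},
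\[
(\ad_{\iota\xi})^{n+1}y=-\iota\bigl((\ad^*_{\partial\xi})^n\ad_y^*\xi\bigr).
\]
Together with $P\iota=-r_+$ this gives \eqref{det}. The case $n=0$ shows that $\chi(\iota\xi)$ is the trace of $y\mapsto r_+\ad_y^*\xi=\sum\xi([a_i,y])b_i$, which is $\xi(u)$.
\end{proof}

Next we express \eqref{real} in terms of $\fg$ and $r$. Let $\fz$ and $\fr_0$ be the center and the radical of $\fg$, and put $\fv=\partial(\fr_0^\perp)$. Write $\fg/\fr_0=\fm\oplus\fm'$ as a sum of ideals, with $\fm$ the image of $\ff$. Let $\pi\colon\fg\to\fm$ and $\pi'\colon\fg\to\fm'$ be the projections, and set
\[
\fb=\{(\pi r_+\xi,\pi r_-\xi)\mid\xi\in\fg^*\}\subset\fm\oplus\fm .
\]
If $k=\R$, fix a Cartan decomposition $\fm=\fk_0\oplus\fp_0$ and a compact part $\fk(\fb)\subset\fk_0\oplus\fk_0$.

\begin{lemma}\label{translate}
For $k=\R$, the two conditions in \eqref{real} are equivalent, respectively, to
\begin{equation}\label{realqt}
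u\in\fz+\fv\qquad\text{and}\qquad\{x_1-x_2\mid(x_1,x_2)\in\fk(\fb)\}=\fk_0 .
\end{equation}
\end{lemma}

\begin{proof}
The symmetry of $\partial$ gives $\partial^{-1}(\fr_0)=\fv^\perp$. So the surjective homomorphism
\[
(\pi p_+,\pi p_-,\pi'p_+)\colon\fd\to\fm\oplus\fm\oplus\fm'
\]
has kernel $\fr_0+\iota(\fv^\perp)$. The map $(p_+,p_-)$ sends this kernel into $\fr_0\oplus\fr_0$, with abelian kernel $\iota(\ff^\perp)$. It is therefore solvable, and $\fr=\fr_0+\iota(\fv^\perp)$. By \eqref{br},
\[
[\fd,\fr]=[\fg,\fr_0]+\iota\bigl(\ad^*_{\fr_0}\fg^*+\ad^*_{\fg}\fv^\perp\bigr).
\]
By Lemma \ref{formula}, $\chi$ vanishes on this space exactly when
\begin{equation}\label{two}
[\fr_0,u]=0\qquad\text{and}\qquad[\fg,u]\subset\fv .
\end{equation}
Since $\fr_0$ acts trivially on $\fr_0^\perp$, the ideal $\fv$ lies in the centralizer of $\fr_0$ in $\fg$. So $u\in\fz+\fv$ implies \eqref{two}. This centralizer is a module over the semisimple algebra $\fg/\fr_0$, so it equals $\fv\oplus\fv'$ for an ideal $\fv'$. If \eqref{two} holds, then $u=v+v'$ with $[\fg,v']\subset\fv\cap\fv'=0$, and so $u\in\fz+\fv$.

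For the second condition, note that $\bar\fg=\fm_{\rm diag}\oplus\fm'$. Thus the images of $\fg$ and $\fg^*$ form a transitive pair exactly when $\fm_{\rm diag},\fb$ is a transitive pair in $\fm\oplus\fm$. The diagonal is its own normalizer in $\fm\oplus\fm$, and the diagonal of $\fk_0\oplus\fk_0$ is a compact part of it. Now apply Theorem \ref{ss} to both pairs.
\end{proof}

Let $\rho_\pm\colon G^*\to G$ be the homomorphisms integrating $r_\pm$. In $\D(G)=E\rtimes G$ we can write $j^*(h)=c(h)\rho_+(h)$, which defines a map $c\colon G^*\to E$.

\begin{theorem}\label{QT}
Let $G$ be a simply connected quasitriangular Poisson--Lie group.
\begin{enumerate}
\item The extension $1\to\ff^\perp\to\D(G)\to G\ltimes F\to1$ of Lie groups splits, that is, the class of $\mathcal A$ in \eqref{HY} is zero, if and only if $\ff$ has a complementary ideal in $\fg$.
\item Let $E^\circ$ be the component of $1$ in the set where the analytic function $\Delta|_E$, determined by \eqref{det}, is nonzero. Then $c\colon G^*\to E^\circ$ is the universal covering, and $j^*(G^*)\,G=E^\circ G$.
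\item The following are equivalent:
\begin{enumerate}
\item $G$ is complete;
\item $j^*(G^*)$ is the graph $\{e\,\mathcal T(e)\mid e\in E\}$ of a map $\mathcal T\colon E\to G$;
\item $u$ is central in $\fg$ (if $k=\C$), or \eqref{realqt} holds (if $k=\R$).
\end{enumerate}
When they hold, $\mathcal T$ is analytic with differential $\iota\xi\mapsto r_+\xi$ at $1$, and $G^*$ is the manifold $E$ with the product
\[
e_1*e_2=e_1\,\mathcal T(e_1)\,e_2\,\mathcal T(e_1)^{-1}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Since $G\ltimes F$ is simply connected, the group extension splits exactly when \eqref{seq} does. So (1) follows from Lemma \ref{split}.

The map $c$ is the orbit map of the base point for the action of $G^*$ on $\D(G)/G\cong E$. The stabilizer is discrete, so $c$ is a covering of its open image, and $j^*(G^*)G=c(G^*)G$. Since $\Delta(eg)=\Delta(e)\Delta(g)$, Lemma \ref{open} gives $c(G^*)=E^\circ$. This proves (2).

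By (2) and Lemma \ref{open}, $G$ is complete exactly when $c$ is onto $E$. So (b) implies (a). If $c$ is onto, it is an analytic diffeomorphism because $E$ is simply connected, and (b) holds with $\mathcal T=\rho_+\circ c^{-1}$. The product $*$ is read off from the multiplication in $E\rtimes G$. Finally, (a) and (c) are equivalent by Theorem \ref{PL} and Lemmas \ref{formula} and \ref{translate}.
\end{proof}

\section{Special cases}

\subsection{Factorizable Lie bialgebras}

Here $\ff=\fg$ and $\D(G)=G\times G$ \cite{RS}. The map $p_-$ identifies $E$ with $G$, and $c(h)=\rho_-(h)\rho_+(h)^{-1}$. Theorem \ref{QT} therefore decides when the factorization problem is globally solvable.

\begin{corollary}
Let $G$ be a simply connected complex factorizable Poisson--Lie group. Every element of $G$ has the form $\rho_-(h)\rho_+(h)^{-1}$ if and only if $u$ is central.
\end{corollary}

For a real example take $\mathfrak{sl}_2(\R)$ with $r=e\otimes f+\frac14h\otimes h$. Then $\fv=\fg$, so the first condition in \eqref{realqt} holds. The normalizer of $\fb$ is a sum of two Borel subalgebras, so $\fk(\fb)=0$ and the second condition fails.

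\subsection{Triangular Lie bialgebras}

Here $\partial=0$ and $\fe$ is an abelian ideal. By Proposition \ref{nil}, Lemma \ref{formula} and Theorem \ref{PL}, $G$ is complete if and only if $u=0$, over either field.

Regard $r$ as a nondegenerate $r$-matrix on $\fg_+=\im r_+$. The identity $\chi(\xi)=\chi(r_+\xi)+\xi(u)$ for $\fg_+$ becomes
\[
\xi(u)=-2\tr(\ad_{r_+\xi}|_{\fg_+}).
\]
So $G$ is complete exactly when $\fg_+$ is unimodular. This recovers the criterion of Diatta and Medina \cite{DM}, who state it as geodesic completeness of the affine structure on $G^*$.

For the real algebra $[x,y]=y$ with $r=x\wedge y$, the first condition in \eqref{realqt} fails while the second holds trivially. Together with the previous example, this shows that neither condition can be dropped.

The extension \eqref{seq} splits in the factorizable and triangular cases, but not in general. For instance, take $\fg=\mathfrak{so}(3)\ltimes\R^3$ and $r=\sum t_i\otimes t_i+t_1\wedge t_2$, with $t_1,t_2,t_3$ an orthonormal basis of translations. Then $\ff=\R^3$ has no complementary ideal, so the class of $\mathcal A$ is nonzero. Since $u=0$, the group is complete.

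\subsection{Real groups which are not involutive}

The Iwasawa Manin triple of a compact semisimple algebra has $\fr=0$ and $\bar\fg=\fk$. So \eqref{real} holds, as expected from \cite{LW,M1}. Here $\fd$ is perfect and $\fg^*$ is not unimodular, so $\fg$ is not involutive. In particular, completeness is not preserved by complexification.

There are noncompact examples too. Let $\fs=\mathfrak{so}(2,2n)$ and $\fa=\mathfrak{so}(1,2n)$, $n\ge1$. Let $\fb\subset\mathfrak u(1,n)$ be the sum of the center and the solvable Iwasawa subalgebra of $\mathfrak{su}(1,n)$. The group of $\fb$ acts simply transitively on the quadric $|z_0|^2-|z_1|^2-\dots-|z_n|^2=1$, so $\fs=\fa\oplus\fb$. Consider the Manin triple
\[
(\fs\ltimes\fs^*,\ \fa\ltimes\fa^\perp,\ \fb\ltimes\fb^\perp).
\]
Its radical is $\fa^\perp\oplus\fb^\perp$. The form $\chi$ vanishes on both summands, since they consist of ad-nilpotent elements of $\fg$ and $\fg^*$ respectively. Moreover $\mathfrak{so}(2n)\subset\fa$ and $\mathfrak u(1)\subset\fb$ span $\fk=\mathfrak{so}(2)\oplus\mathfrak{so}(2n)$. We obtain a complete structure on the simply connected Poincar\'e group of $\R^{1,2n}$. Again $\fd$ is perfect and $\fg^*$ is not unimodular, so the structure is not involutive.

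\subsection{Rota--Baxter operators and affine actions}

A linear map $T\colon\fg\to\fg$ is a Rota--Baxter operator of weight one if its graph $\fh=\{(x,Tx)\}$ is a subalgebra of $\fd=\fg\rtimes_{\ad}\fg$. Likewise, a smooth map $G\to G$ is a Rota--Baxter operator if its graph is a subgroup of $G\rtimes G$ \cite{GLS,BGW}. As in the proof of Theorem \ref{QT}(3), $T$ integrates to the simply connected group $G$ exactly when $(\fd,\,0\oplus\fg,\,\fh)$ is complete. So Theorem \ref{general} decides integrability in all cases. Here $P(x,y)=(0,y-Tx)$, and $\chi(x,y)=\tr\ad_y-\tr(T\ad_x)$.

\begin{corollary}
If $\fg$ is complex, or real and solvable, then $T$ integrates to $G$ if and only if $\tr(T\ad_{[x,y]})=0$ for all $x,y\in\fg$.
\end{corollary}

The related problem of integrating $T$ to a regular map on a given algebraic group is treated in \cite{BGW}, by a condition on the coordinate ring. The nonvanishing of $\Delta$ appears there, in equivalent form, as a necessary condition called admissibility.

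Finally, let $\fh$ and $\fn$ be Lie algebras on the same vector space. A post-Lie structure is a product $x\cdot y=L_xy$ such that $x\mapsto(x,L_x)$ is a homomorphism $\fh\to\fn\rtimes\mathrm{Der}(\fn)$. It defines an affine action of $H$ on $N$, both groups being simply connected.

\begin{corollary}
If $\fn$ is nilpotent, this action is simply transitive if and only if every right multiplication $x\mapsto x\cdot y$ has trace zero.
\end{corollary}

\begin{proof}
Take $\fd=\fn\rtimes_L\fh$ with the subalgebras $\{(0,x)\}$ and $\{(x,x)\}$. The action is simply transitive exactly when this triple is complete, and $\chi(y,0)$ is the trace of $x\mapsto x\cdot y$. Necessity follows from Proposition \ref{nil}. Conversely, if these traces vanish, then $\chi$ vanishes on $\fn\rtimes[\fh,\fh]\supset[\fd,\fd]$, and Theorem \ref{general}(1) applies.
\end{proof}

For abelian $\fn$ this is the classical criterion \cite{He,GH}. For arbitrary nilpotency class it replaces the determinant condition of \cite{DO} by a linear one.

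\end{document}
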